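# The Linear Polarization Asymmetry and the γWW Couplings in γe Collisions

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study $\gamma e\to W\nu$ with linearly polarized photons. The azimuthal asymmetry of the $W$ has a term linear in $\lambda$ that grows with energy, and no term linear in $\Delta\kappa$. Together with two decay moments that need no quark tag, it carries about three times the information on $\lambda$ available to any untagged analysis with circular polarization. That class contains the best existing projection for this reaction. At high energy, no photon polarization and no analysis of the final state can lower the resulting error by more than 6%. The results are analytic and hold at Born level. The full gain requires a high degree of linear polarization.

## 1 Introduction

Gauge invariance fixes the self-couplings of the electroweak bosons, and heavy new physics is expected to shift them only slightly. The reaction $\gamma e\to W\nu$ is well suited to finding such shifts, since its cross section is tens of picobarns and the $ZWW$ vertex does not enter. Rizzo [1], building on Ref. [2], constrained the CP-conserving couplings $\Delta\kappa$ and $\lambda$ with the circular polarization asymmetry $A_{pol}$. At a 1 TeV collider this determines $\lambda$ to about $\pm0.008$ at 95% CL [2]. Adding the total cross section fixes $\Delta\kappa$ to about $10^{-3}$ but leaves a wide range in $\lambda$ [1].

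The strongest projection for this reaction that we know is due to Mönig and Sekaric [3]. They fitted the production and decay angles of hadronic $W$'s, using circularly polarized photons and no distinction between quark and antiquark jets. For a 500 GeV machine with 71 fb$^{-1}$ in the luminosity peak they found a $1\sigma$ error $\delta\lambda=4.9\times10^{-4}$. A later study of lepton spectra reaches a few parts in $10^3$ [4].

The interference of $\lambda$ with the Standard Model (SM) is suppressed by a helicity selection rule [5], and azimuthal correlations are known to restore it [6]. Here we obtain the azimuth from the photon beam. Linear polarization has been proposed before for CP-odd couplings in $\gamma\gamma\to WW$ [7], and polarized amplitudes for $\gamma e\to W\nu$ have long been known [8]. What we believe to be new is the estimator below, the proof that it beats every untagged circular analysis, and the limit (19) on all beams and analyses.

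We use the couplings of Ref. [9] and work at Born level with a narrow $W$ and massless fermions. Setting $M_W=1$, we write

$$x=s_{\gamma e},\qquad \tau=-(p_e-p_\nu)^2,\qquad \rho=1-\frac{1+\tau}{x},\qquad b=1-\frac1x ,$$

with $0\le\tau\le x-1$. All numbers not attributed to other authors are evaluations of the formulas given here.

## 2 Analysis

Let $P$ be the electron polarization, positive for left-handed beams. Let $\xi$ and $P_l$ be the circular and linear polarizations of the photon, and let $\phi$ be the angle from the production plane to the direction of linear polarization. The cross section has the form

$$d\sigma=(1+P)\,\tilde\sigma\,\big[U+\xi U_c+P_l\,U_l\cos2\phi\big]\,d\mu\,\frac{d\phi}{2\pi},\qquad d\mu=\frac{\rho\,d\tau}{4(1+\tau)^2},\tag{1}$$

where $\tilde\sigma=\sqrt2G_F\alpha\simeq49.8$ pb. We write $\sigma_{un}=\int U d\mu$ and $\sigma_{pol}=\int U_c\,d\mu$, so that $A_{pol}=\sigma_{pol}/\sigma_{un}$. Our subject is $U_l$.

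There is a simple reason to expect $U_l$ to be the better probe. At high energy the SM passes the photon helicity to the $W$, whereas the part of the $\lambda$ amplitude that grows with energy reverses it. For a photon of definite helicity the two amplitudes lead to different final states. A linearly polarized photon contains both helicities coherently, so both amplitudes reach the same $W$ state and interfere in the production rate.

The relative phase of the two helicities matters, so we derive the amplitudes. Let $k,p,Q,p'$ be the momenta of $\gamma,e,W,\nu$. Let $\epsilon$ be the photon polarization, $E$ the conjugate $W$ polarization, and $J^\mu=\bar u(p')\gamma^\mu u(p)$. Apart from a factor $eg/\sqrt2$,

$$\mathcal M=\frac{\bar u(p')\not\!E(\not\!p+\not\!k)\not\!\epsilon\,u(p)}{x}-\frac{2(\epsilon\cdot Q)(E\cdot J)+(2+\Delta\kappa)E_\mu F^{\mu\nu}J_\nu+\lambda\,G'_{\alpha\mu}F^{\mu\nu}G^{\alpha}{}_{\nu}}{1+\tau}.\tag{2}$$

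Here $F^{\mu\nu}=k^\mu\epsilon^\nu-k^\nu\epsilon^\mu$. The tensors $G'$ and $G$ are built in the same way from $(Q,E)$ and $(p-p',J)$.

We go to the $W$ rest frame, with $k$ along $\hat z$ and the reaction in the $xz$ plane, and use the basis $e_\pm=(\hat x\pm i\hat y)/\sqrt2$, $e_0=\hat z$. For $\epsilon=e_\pm$ we have $\epsilon\cdot Q=0$, and the second numerator in (2) becomes

$$(2+\Delta\kappa+\lambda)(E\cdot k)(\epsilon\cdot J)-(2+\Delta\kappa-\lambda\tau)(E\cdot\epsilon)(k\cdot J).$$

With $\tanh^2\zeta=\rho$, the two-component spinors are

$$u=(\cosh\zeta,\ \sqrt\tau\sinh\zeta)^T,\qquad u'=(\sinh\zeta,\ \sqrt\tau\cosh\zeta)^T .$$

A vertex $\not\!a$ becomes $a^0+\vec a\cdot\vec\sigma$, and the propagator numerator becomes $uu^T+\mathrm{diag}(0,1+\tau)$. In particular,

$$k\cdot J=(1+\tau)\sinh\zeta\cosh\zeta,\qquad e_+\cdot J=\sqrt{2\tau}\sinh^2\zeta,\qquad e_-\cdot J=\sqrt{2\tau}\cosh^2\zeta .$$

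Multiplying out, the amplitude for photon helicity $h$ is $-\sinh\zeta\cosh\zeta\sum_m w^h_m\,\vec E\cdot\vec e_m$. In the order $m=+,0,-$,

$$\begin{aligned}
w^+&=\frac{2}{1+\tau}\big(1,\,-\sqrt{2\tau\rho},\,-\tau\rho\big)+\big(\Delta\kappa-\lambda\tau,\ -(\Delta\kappa+\lambda)\sqrt{\tau\rho/2},\ 0\big),\\
w^-&=\frac{2}{1+\tau}\big(-\tau,\,-\sqrt{2\tau\rho},\,\rho\big)+\big(0,\ -(\Delta\kappa+\lambda)\sqrt{\tau/(2\rho)},\ \Delta\kappa-\lambda\tau\big).
\end{aligned}\tag{3}$$

A linearly polarized photon produces the state $(e^{-i\phi}w^++e^{i\phi}w^-)/\sqrt2$. This gives (1), with $U,U_c=\frac12(|w^+|^2\pm|w^-|^2)$ and $U_l=\sum_m w^+_mw^-_m$. To first order in the couplings,

$$|w^+|^2=4\Big(\rho+\frac1x\Big)^2+\frac4x\big[(x-\tau)\Delta\kappa-\tau\lambda\big],\qquad |w^-|^2=4b^2+\frac4x\big[(x-1)\Delta\kappa+\tau\lambda\big].\tag{4}$$

To all orders in the couplings,

$$\boxed{\,U_l=\tau\Big[-\frac4{x^2}+2\lambda(1+\rho)+\frac12(\Delta\kappa+\lambda)^2\Big].}\tag{5}$$

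The term linear in $\Delta\kappa$ has cancelled, and the SM term is small. The $\lambda$ term of $U_l$ is larger in magnitude than that of $U_c$ by the factor $x(1+\rho)/2$.

Most of the integrals that we need belong to the family

$$\{Z_n,H_n,K_n\}=\int_0^{x-1}\{1,\tau,\tau^2\}\,\frac{\rho^n\,d\tau}{(1+\tau)^2}.$$

Put $\ell_n=\ln x-\sum_{j=1}^nb^j/j$. Then $Z_0=b$, $Z_n=b^n-n\ell_{n-1}/x$ for $n\ge1$, and

$$H_n=\ell_n-Z_n,\qquad K_n=\frac{x\,b^{n+1}}{n+1}-2\ell_n+Z_n .\tag{6}$$

As a check, (3) gives $\partial_\lambda\sigma_{pol}=-H_1/x$ and a $\lambda^2$ coefficient $K_1/4+(H_0+H_2)/16$ in $\sigma_{un}$. These, and the SM and linear $\Delta\kappa$ terms of $\sigma_{un}$, agree with Ref. [2].

To compare observables, write the expected event density as $\mathcal N f$. Here $\mathcal N$ is $(1+P)\tilde\sigma$ times the luminosity, the branching fraction and a uniform efficiency. The sum of a weight $g$ over events has mean $\mathcal N\int gf$ and variance $\mathcal N\int g^2f$. Near the SM it therefore measures $\lambda$ with error

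$$\delta\lambda=(\mathcal NI)^{-1/2},\qquad I=\frac{\big(\int g\,\partial_\lambda f\big)^2}{\int g^2f}.\tag{7}$$

By the Cauchy–Schwarz inequality, the largest possible $I$ is the Fisher information $\int(\partial_\lambda f)^2/f$. It bounds every unbiased estimator [10]. It is convex in $(f,\partial_\lambda f)$, so mixing polarization states or discarding a measured variable cannot raise it.

For $A_{pol}$, with luminosity shared equally between the helicities, $I=H_1^2/[x^2\sigma_{un}(1-A_{pol}^2)]$. At the asymmetry zero, $\sqrt x=3.158$, this is $0.0099$. With 55 fb$^{-1}$ and $P=0.9$ it gives $\pm0.0086$ at 95% CL, reproducing the value in Ref. [2]. At high energy it falls as $(\ln x)^2/x^2$.

We first use the linear asymmetry alone, through the weight $g_1=\tau\cos2\phi$. Only the $W$ momentum and the electron beam energy are needed. With $z$ along the photon in the laboratory, $1-\rho=(E_W-p_z)/2E_e$ and $\tau=p_T^2/\rho$. We take $\xi=0$ for the linearly polarized beam. Let $m_i=\int g_if$, kept to first order in the couplings, and let $\Sigma_{ij}=\int g_ig_jf$ in the SM. Equations (4) and (5) give

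$$m_1=\frac{P_l}4\Big[\lambda(K_1+K_2)-\frac{2K_1}{x^2}\Big],\qquad \Sigma_{11}=\frac14\Big[K_3+\frac{2K_2}x+\Big(b^2+\frac1{x^2}\Big)K_1\Big].\tag{8}$$

Since $K_n\to x/(n+1)$ at large $x$, this weight has $I\to\frac{25}{27}P_l^2\,\frac x4$. Its information grows with energy.

The limit improves when the decay is included. We rotate about $\hat y$ to the $W$ helicity axis, which points away from the neutrino. The new basis vectors are

$$(\rho,-\sqrt{2\tau\rho},-\tau),\qquad(\sqrt{2\tau\rho},\rho-\tau,\sqrt{2\tau\rho}),\qquad(-\tau,-\sqrt{2\tau\rho},\rho),$$

each divided by $\tau+\rho=(1+\tau)b$. In this basis

$$\begin{aligned}
w^+&=\Big(\frac{(2+\Delta\kappa)\rho}{b},\ \ \sqrt{\frac{\tau\rho}2}\Big[\frac{4+(x+1)\Delta\kappa}{x-1}-\lambda\Big],\ \ \tau\Big[\lambda-\frac{2+x\Delta\kappa}{x(x-1)}\Big]\Big),\\
w^-&=\Big(\frac{\lambda\tau}{b},\ \ \sqrt{\frac{\tau}{2\rho}}\Big[\Delta\kappa-\lambda+\frac{2\lambda\tau}{x-1}\Big],\ \ 2b+\Delta\kappa+\frac{\lambda\tau}{x-1}\Big).
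\end{aligned}\tag{9}$$

A $W$ in the state $w$ has the decay distribution $\frac3{4\pi}|D|^2$ in the antifermion angles $(\theta,\psi)$, where

$$D=c_+w_+e^{i\psi}-\frac{\sin\theta}{\sqrt2}\,w_0-c_-w_-e^{-i\psi},\qquad c_\pm=\frac{1\pm\cos\theta}2.\tag{10}$$

We add two weights,

$$g_2=-\tau\sin^2\theta\cos2\psi,\qquad g_3=-\tau\sin^2\theta\cos(2\psi-4\phi).$$

Both are unchanged when the two jets are exchanged, so no tag is needed. The weight $g_3$ has no signal, and serves to cancel part of the fluctuation of $g_1$.

The unnormalized $W$ density matrix is

$$R_{mm'}=\tfrac12\big[w^+_mw^+_{m'}+w^-_mw^-_{m'}+P_l\big(e^{-2i\phi}w^+_mw^-_{m'}+e^{2i\phi}w^-_mw^+_{m'}\big)\big].$$

For any angle $a$, integrating over the decay with (10) gives

$$\big\langle-\sin^2\theta\cos(2\psi-a)\big\rangle=\tfrac25\,\mathrm{Re}\big(R_{+-}e^{ia}\big),\qquad \big\langle\sin^4\theta\cos^2(2\psi-a)\big\rangle=\tfrac8{35}\,\mathrm{tr}R+\tfrac4{35}R_{00}.$$

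In the SM, $w^+_+w^-_-=4\rho$ and $R_{00}=4\tau\rho/(x-1)^2$. The distribution has no fourth harmonic in $\phi$ or $\psi$, so $m_3=\Sigma_{23}=0$. The remaining entries are

$$\begin{gathered}
m_2=\frac1{10}\Big[\lambda\Big(K_1+\frac{K_2}b\Big)-\frac{2+(x+1)\Delta\kappa}{(x-1)^2}K_2\Big],\qquad \Sigma_{12}=\Sigma_{13}=\frac{P_lK_2}{10},\\
\Sigma_{22}=\Sigma_{33}=\frac{16}{35}\Sigma_{11}+\frac4{35}\,\frac{(x-1)K_2-xK_3}{(x-1)^2}.
\end{gathered}\tag{11}$$

With $s_i=\partial_\lambda m_i$, the best combination is $g=\sum_i(\Sigma^{-1}s)_i\,g_i$. Its information is

$$\boxed{\,I_{lin}=\frac{s_2^2}{\Sigma_{22}}+\frac{\big(s_1-\Sigma_{12}s_2/\Sigma_{22}\big)^2}{\Sigma_{11}-2\Sigma_{12}^2/\Sigma_{22}}.}\tag{12}$$

At large $x$,

$$I_{lin}\to\frac x4\Big[\frac{35}{108}+\frac{(19/27)^2P_l^2}{3/4-14P_l^2/135}\Big],\tag{13}$$

which is $1.090\,x/4$ for $P_l=1$.

For a fair comparison we now compute, under the same assumptions, the most that a circularly polarized beam can give. Each SM vector in (3) satisfies $w_0^2+2w_+w_-=0$. It is therefore a state of maximal spin projection along some axis in the production plane. The state of opposite projection is $\bar w=(w_-,w_0,w_+)$.

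Let $d_0,d_1,d_2$ be the components of $\partial_\lambda w$ whose projections along this axis differ from the SM one by $0,1,2$. Then $d_0=w\cdot\partial_\lambda w/|w|$ and $d_2=\bar w\cdot\partial_\lambda w/|w|$, which gives

$$\begin{array}{llll}
h=+:& d_0=-\dfrac{\tau}{x-\tau},& d_2=\tau-\dfrac{\tau}{x-\tau},& \sum d_i^2=\tau^2+\dfrac{\tau\rho}2,\\[2ex]
h=-:& d_0=\dfrac{\tau}{x-1},& d_2=\dfrac\tau b,& \sum d_i^2=\tau^2+\dfrac{\tau}{2\rho}.
\end{array}\tag{14}$$

With angles measured from that axis, $|D|^2=|w|^2c_+^2$ and

$$\partial_\lambda|D|^2=2|w|\,c_+\Big[d_0c_+-\frac{d_1}{\sqrt2}\sin\theta\cos\psi-d_2c_-\cos2\psi\Big].$$

The three harmonics are orthogonal, so the Fisher information is

$$I^h=\int d\mu\,\big(4d_0^2+\eta_1d_1^2+\eta_2d_2^2\big).\tag{15}$$

If the quark is identified in every event, $\eta_1=\eta_2=2$. Without a tag we must first symmetrize under $(\theta,\psi)\to(\pi-\theta,\psi+\pi)$, and we find

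$$\eta_1=\frac32\int_{-1}^1\frac{c^2(1-c^2)}{1+c^2}\,dc=5-\frac{3\pi}2,\qquad \eta_2=\frac34\int_{-1}^1\frac{(1-c^2)^2}{1+c^2}\,dc=\frac{3\pi}2-4.$$

The integrals over $\tau$ are elementary:

| | $\int d_0^2\,d\mu$ | $\int d_2^2\,d\mu$ | $\int\sum d_i^2\,d\mu$ |
|---|---|---|---|
| $h=+$ | $G_2/4$ | $(K_1-2G_1+G_2)/4$ | $K_1/4+H_2/8$ |
| $h=-$ | $K_1/[4(x-1)^2]$ | $K_1/(4b^2)$ | $K_1/4+H_0/8$ |

Here $G_j=\int\rho\,\tau^2(1+\tau)^{-2}(x-\tau)^{-j}d\tau$. By partial fractions,

$$G_1=\frac1x\Big[K_0-\frac b{x+1}-\frac{x^2-2x-1}{(x+1)^2}\ln x\Big],\qquad G_2=b\Big[\frac{(x^2+1)\ln x}{(x+1)^3}-\frac{x-1}{(x+1)^2}\Big].\tag{16}$$

By convexity, the larger of $I^+$ and $I^-$ also bounds unpolarized and partly circularly polarized beams.

Table 1 collects the results. The value $x=31.3$ corresponds to $\sqrt{s_{\gamma e}}=450$ GeV, the peak energy in Ref. [3]. The value $x=108$ is the highest energy in Ref. [1].

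| Photons | Analysis | $I$, $x=31.3$ | $I$, $x=108$ | $4I/x$, $x\to\infty$ | $10^4\,\delta\lambda$ |
|---|---|---|---|---|---|
| $h=\pm$ | $A_{pol}$, as in [1] | 0.0034 | 0.0007 | 0 | 98 |
| $h=+$, as in [3] | best possible, untagged | 1.85 | 8.2 | 0.356 | 4.2 |
| $h=-$ | best possible, untagged | 2.06 | 8.5 | 0.356 | 4.0 |
| $h=-$ | best possible, perfect tag | 5.91 | 24.2 | 1 | 2.4 |
| $P_l=1$ | $g_1$ alone | 4.87 | 21.5 | 0.926 | 2.6 |
| $P_l=1$ | Eq. (12), untagged | **5.76** | **25.3** | **1.090** | **2.4** |
| $P_l=0.9$ | Eq. (12), untagged | 4.91 | 21.5 | 0.926 | 2.6 |
| $P_l=0.33$ | Eq. (12), untagged | 2.13 | 9.3 | 0.397 | 3.9 |

*Table 1. Information on $\lambda$. The last column is for $x=31.3$, 71 fb$^{-1}$, $P=0.8$, a branching fraction of 0.68 and an efficiency of 0.70. With a perfect tag, $h=+$ gives slightly less than $h=-$: 5.63 and 23.9.*

The ideal error $4.2\times10^{-4}$ in the second row is close to the detector-level errors of Ref. [3], which are $4.5\times10^{-4}$ without pileup and $4.9\times10^{-4}$ with it. Little can therefore be gained by refining that fit.

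Linear polarization raises the information by a factor of 3.1 over that row at both energies. The factor over the better helicity is 2.8 to 3.0. The asymmetry alone, with no decay angles, already gives more than twice the information of any untagged circular analysis. At $x=108$, Eq. (12) exceeds even the circular bound with a perfect tag.

The determination of $\lambda$ is almost independent of the other unknowns. At $x=31.3$ and $P_l=1$ the weight is $g=1.13g_1+0.60g_2-0.42g_3$. By (8) and (11), a nonzero $\Delta\kappa$ shifts the fitted $\lambda$ by only $-0.0023\,\Delta\kappa$. The SM mean of $g$ corresponds to $\lambda=-1.2\times10^{-3}$, so a 1% error in the luminosity or in $P_l$ shifts the result by about $10^{-5}$.

The total rate still measures $\Delta\kappa$, with $I=(\partial_{\Delta\kappa}\sigma_{un})^2/\sigma_{un}=0.85$ at this energy. Applying (15) to $\Delta\kappa$, for which $d_0=1$ and $d_2=0$, gives at most $Z_1+\eta_1H_0/8=0.95$ for untagged circular beams. The cost in the $\Delta\kappa$ error is thus about 5%.

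Finally we ask how much any other beam or analysis could add at high energy. By convexity it suffices to consider a perfect tag and a pure photon state $Ae^{-i\phi}e_++Be^{i\phi}e_-$, with $A,B\ge0$ and $A^2+B^2=1$. The Born final state is then completely specified.

Put $\chi=\psi-\phi$, and let $x\to\infty$ at fixed $\rho$ in (9) and (10). Then

$$D\to2\big(\rho Ac_+e^{i\chi}-Bc_-e^{-i\chi}\big),\qquad \frac{\partial_\lambda D}{\tau}\to Bc_+e^{i(\chi+2\phi)}-Ac_-e^{-i(\chi+2\phi)}.$$

The information density is

$$\frac{(\partial_\lambda|D|^2)^2}{|D|^2}=2|\partial_\lambda D|^2+2\,\mathrm{Re}\Big[(\partial_\lambda D)^2\frac{D^*}{D}\Big].$$

The first term integrates over the decay to $2\tau^2$. In the second, averaging over $\phi$ at fixed $\chi$ replaces $(\partial_\lambda D)^2$ by $-2\tau^2AB\,c_+c_-$. Expanding $D^*/D$ as a geometric series shows that its average over $\chi$ is $-\min(z/r,r/z)$, where $z=c_-/c_+$ and $r=\rho A/B$. The polar integral is

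$$\frac32\int_{-1}^1c_+c_-\min\Big(\frac zr,\frac rz\Big)\,d\cos\theta=\frac3r\int_0^r\frac{z^2\,dz}{(1+z)^4}+3r\int_r^\infty\frac{dz}{(1+z)^4}=\frac r{(1+r)^2}.$$

The limit may be taken under the integrals. Indeed $|D^*/D|=1$, and at every $x$ the integrand of $I/x$ with respect to $\rho$ is at most

$$\frac{\rho\,|\partial_\lambda w|^2}{(1+\tau)^2}\le\frac{2\tau^2+\tau}{(1+\tau)^2}\le2 .$$

We obtain

$$\lim_{x\to\infty}\frac{4I}{x}=1+4\int_0^1\frac{\rho^2A^2B^2}{(\rho A+B)^2}\,d\rho .\tag{17}$$

Circular polarization, $AB=0$, is the worst pure state and gives 1. Linear polarization gives $4-4\ln2=1.227$. For a general state, Hölder's inequality gives $(\rho/B+1/A)^2\ge(1+\rho^{2/3})^3$. Substituting $\rho=y^3$, the second term of (17) is therefore at most

$$12\int_0^1\frac{y^8\,dy}{(1+y^2)^3}=\frac{105\pi}8-41.\tag{18}$$

The convergence is uniform in $(A,B)$ by compactness. Hence the best information $I_{max}$ over all photon polarizations and all analyses of this reaction satisfies

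$$\boxed{\,4-4\ln2\ \le\ \lim_{x\to\infty}\frac{4I_{max}}x\ \le\ \frac{105\pi}8-40=1.233\ldots}\tag{19}$$

The two ends differ by 0.5%. The generic bound $I\le4\int|\partial_\lambda w|^2d\mu$ is the quantum Cramér–Rao bound of the kind studied in Ref. [11]. It would give 2 here, so the $W$ decay cannot attain it. Comparing (13) with (19), no method can lower the error of our three untagged moments at $P_l=1$ by more than 6%.

## 3 Discussion and Conclusions

Linear photon polarization makes the interference of $\lambda$ with the SM visible in the azimuth of the $W$ itself. At 1 TeV, Refs. [1,2] use 47 energy bins of 2.5 fb$^{-1}$ each to reach about $\pm0.008$ at 95% CL. With the same $P=0.9$, hadronic decays only and $P_l=1$, Eq. (12) gives $\pm0.0010$ from a single such bin at $x=108$. Relative to the method of Ref. [3], the gain at equal luminosity is a factor of 3.1 in information, or 1.76 in the error. If detector effects degraded both methods equally, their $4.9\times10^{-4}$ would become $2.8\times10^{-4}$.

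The beam is the main practical condition. At $x=31.3$, Eq. (12) exceeds every untagged circular analysis once $P_l$ is above about 0.30. Backscattering a linearly polarized laser gives $P_l=2(1+x_c)/[1+(1+x_c)^2]$ at the spectrum edge, where $x_c$ is the Compton parameter [12]. This is only 0.33 for the usual $x_c=4.8$, and the spectrum is less peaked than with a circular laser. We claim no net gain for that source.

Kotkin and Serbo [13] showed that a second, linearly polarized laser pulse converts circular into linear polarization with practically no loss below the pair threshold. At threshold their rotation angle is $0.348$ times the optical thickness. Full conversion then needs a thickness of about 4.5, compared with 1.4 for their reference pulse, and more at lower photon energies. Our results give a reason to study such a converter, but we have not designed one.

The improvement concerns $\lambda$ in $\gamma e\to W\nu$. We do not improve the limits on $\Delta\kappa$, or those on the $\gamma ZZ$ couplings also considered in Ref. [1]. Nor do we overtake every other channel. The generator-level projections for $\gamma\gamma\to WW$ with 110 fb$^{-1}$ are $1.6\times10^{-4}$ and $0.56\times10^{-4}$ at 400 and 800 GeV [14]. With that luminosity, $P=0.8$, $P_l=1$ and all hadronic decays, our two energies give $1.6\times10^{-4}$ and $0.77\times10^{-4}$. A measurement at this precision would also require the one-loop corrections to (5) and a detector simulation.

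Within the Born description of this reaction, the high-energy problem is nearly closed. Linear polarization is optimal to within 0.5% in information, and three explicit moments recover 88% of the maximum without identifying a quark.
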